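\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\usepackage{hyperref}

\begin{document}

\title[Short proofs for deformed Bowen-Series maps]{Short proofs for the deformed Bowen-Series maps of a cocompact triangle group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt and Y{\i}ltekin-Karata\c{s} found the cocompact triangle signatures to which the Bowen-Series construction applies. They then deformed the resulting circle map and characterized the deformations that are surjective, aperiodic, or Markov. We give short proofs of their three theorems, with no matching of orbits and no use of orbit equivalence.

The main step is that a path of tiles confined to a strip must visit a tile that blocks the strip. It also gives more: Markov or not, every deformation sends each arc onto its entire range after finitely many iterations.
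\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Bowen and Series \cite{bs} showed how to replace the action of a Fuchsian group on $\mathbb S^1$ by a single Markov map, pieced together from the side pairings of a suitable fundamental domain. Neighboring side pairings expand on overlapping arcs, so the map can be deformed by sliding a cutting point through an overlap. For surface groups, such families have been studied by Katok-Ugarcovici \cite{ku} and by Alsed\`a-Juher-Los-Ma\~nosas \cite{ajlm}. The cocompact triangle groups were treated by Schmidt and Y{\i}ltekin-Karata\c{s} \cite{sy}, whose results are Theorems~\ref{t:ext}, \ref{t:aper} and \ref{t:markov} below.

The dynamical proofs in \cite{sy} compare each deformation with the undeformed map. They follow the two images of a point of an overlap until their orbits match, with cases that depend on the signature. They also rely on the aperiodicity of the undeformed map and on its orbit equivalence with the group. We argue directly with the deformed map and need none of this. Apart from basic facts on Fuchsian groups and their polygons, we quote only Poincar\'e's theorem for reflection groups and the density of pairs of hyperbolic fixed points.

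\subsection{Main Results}
The fundamental domain, the extension property, and the side pairings $T_i$ are described in Section~\ref{s:back}, as are the Bowen-Series function $f$ and its four overlap intervals $\mathscr O_i$. The deformations $f_\alpha$ and their partitions $\mathcal P_\alpha$ are defined in Section~\ref{s:def}.

\begin{Thm}[\cite{sy}]\label{t:ext}
Let $(m_1,m_2,m_3)$ be a cocompact hyperbolic triangle signature. When at least two of the $m_i$ are odd, the extension property fails for every convex fundamental domain of every Fuchsian group with this signature. In the remaining cases, with the signature ordered so that $m_1,m_2$ are even, it holds for the Bowen-Series fundamental domain.
\end{Thm}

Let $\mathscr E$ consist of the cocompact hyperbolic triangle signatures in which $m_1,m_2$ are even and at least $4$. Write $\Gamma$ for the triangle group, and put
\[(n_1,n_2,n_3,n_4)=(m_3,\,m_2/2,\,m_3,\,m_1/2).\]
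A map is \emph{Markov} with respect to a partition if the partition is finite and each element is sent onto a union of elements. It is \emph{aperiodic} if one of its iterates sends the closure of every element onto $\mathbb S^1$.

\begin{Thm}[\cite{sy}]\label{t:aper}
Let the signature lie in $\mathscr E$ and let $\alpha\in\mathscr O_i$. Surjectivity of $f_\alpha$ is equivalent to having at least one of:
\begin{itemize}
\item[(i)] $n_i>2$;
\item[(ii)] $n_i=2$ and $n_{i+2}>2$;
\item[(iii)] $\alpha\in\overline M$, where $M=\{x\in\mathscr O_i \mid f^{n_i}(x)=f^{n_i-1}(T_{i-1}x)\}$.
\end{itemize}
When $f_\alpha$ is Markov with respect to $\mathcal P_\alpha$, its aperiodicity for this partition is equivalent to its surjectivity.
\end{Thm}

\begin{Thm}[\cite{sy}]\label{t:markov}
Let the signature lie in $\mathscr E$ and let $\alpha\in\mathscr O_i$. Then $f_\alpha$ is Markov with respect to $\mathcal P_\alpha$ exactly when some hyperbolic element of $\Gamma$ fixes $\alpha$.
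\end{Thm}

We obtain aperiodicity from a stronger statement. It has no Markov hypothesis, and it covers the four-parameter family that \cite{sy} proposes for later study.

\begin{Thm}\label{t:onto}
Let the signature lie in $\mathscr E$, and let $g$ arise from $f$ by moving each of the four cutting points anywhere in its overlap interval. For every nonempty open arc $J$, we have $g^n(J)=g(\mathbb S^1)$ for all large $n$.
\end{Thm}

Several of our tools are borrowed. Lemma~\ref{l:triangle} is a form of \cite[Lemma~2.2]{bs}, proved here by a standard minimal triangle argument. That boundary maps trace shortest paths of tiles is a theme of Series \cite{series} and Los \cite{los}, and measuring such paths by counting walls is classical for reflection groups \cite{davis}. Proposition~\ref{p:lagrange} is a version of Lagrange's theorem on continued fractions. Its proof has the same plan as the geometric one of Lukyanenko-Vandehey \cite{lv}: expansion pushes the ends of an axis apart, and discreteness then gives finiteness. Two boundary points are pushed apart in the same way in \cite[proof of Theorem~2.1]{ku}. We have not met elsewhere the strip argument of Proposition~\ref{p:strip}, nor the use of leaves in Section~\ref{s:ext}.

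\section{Background}\label{s:back}
We work in the disk $\mathbb D$. Indices of vertices, sides and arcs are read modulo $4$, and arcs of $\mathbb S^1$ run counterclockwise.

\subsection{The Bowen-Series fundamental domain}
Let $m_1,m_2$ be even. Take a triangle with angles $\pi/m_3,\pi/m_2,\pi/m_1$ at vertices $v_1,v_2,v_4$, with the origin inside the segment $v_2v_4$. Let $\iota$ be the reflection in this segment and let $v_3=\iota v_1$. The Bowen-Series domain $\mathscr F$ is the union of the closed triangle and its mirror image. Its vertices $v_1,\dots,v_4$ are taken in counterclockwise order, and its angle at $v_k$ is $\pi/n_k$. Note that $\iota v_k=v_{-k}$ and $n_{-k}=n_k$.

Let $r_k$ be the side from $v_k$ to $v_{k+1}$, let $\ell_k$ be the geodesic containing it, and let $R_k$ be the reflection in $\ell_k$. The side pairings, which generate $\Gamma$, are
\begin{equation}\label{e:T}
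T_k=\iota R_k=R_{-k-1}\,\iota .
\end{equation}
Thus $T_k$ sends $v_k$ to $v_{-k}$ and $v_{k+1}$ to $v_{-k-1}$. Also, $T_k^{-1}\mathscr F=R_k\mathscr F$ is the neighbor of $\mathscr F$ across $r_k$.

\subsection{The net}
A convex fundamental domain means, as in \cite[Chapter~9]{beardon}, a convex and locally finite one. For a cocompact group it is a compact polygon with finitely many sides, and gluing these gives the quotient surface. Its \emph{net} is the union of all translates of its sides. It has the \emph{extension property} if the complete geodesic through each side misses the interior of every translate of the domain, or in other words lies in the net.

\begin{Lem}\label{l:ext}
If $m_1,m_2$ are even, then $\mathscr F$ has the extension property.
\end{Lem}
\begin{proof}
Every angle of $\mathscr F$ is $\pi$ divided by an integer. (If $m_1$ or $m_2$ is $2$, one angle is straight and we regard $\mathscr F$ as a triangle.) Poincar\'e's theorem says that such a polygon is a fundamental domain for the group $\Lambda$ generated by the reflections in its sides; see \cite[Chapter~6]{davis}. Since $R_k$ fixes $\ell_k$ pointwise, $\ell_k$ misses the interior of every $\Lambda$-translate of $\mathscr F$. Now $\iota$ preserves $\mathscr F$ and permutes the $R_k$, so it permutes these translates. By \eqref{e:T}, so does $\Gamma$. Hence every $\Gamma$-translate of $\mathscr F$ is a $\Lambda$-translate.
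\end{proof}

From here on, except in Section~\ref{s:ext}, the signature lies in $\mathscr E$. Then $\mathscr F$ is a true quadrilateral and every $n_k\ge2$. The $n_k$ are not all $2$, because the angle sum is less than $2\pi$. We call the translates of $\mathscr F$ \emph{tiles} and the translates of the $\ell_k$ \emph{walls}. The net is the union of the walls.

\begin{Lem}\label{l:triangle}
A wall through $v_k$ and a wall through $v_{k+1}$, both different from $\ell_k$, do not meet in $\mathbb D\cup\mathbb S^1$.
\end{Lem}
\begin{proof}
If they met, three walls would bound a triangle. Any such triangle is a union of tiles, finite in number by area, and so has no ideal vertex. Choose one with the fewest tiles. It is not a single tile, so a wall passes through its interior. One of the two resulting pieces is a triangle with fewer tiles, a contradiction.
\end{proof}

\subsection{The Bowen-Series function}
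Let $D_k$ be the closed half-plane bounded by $\ell_k$ that does not contain $\mathscr F$, and let $H_k=[P_k,Q_k)$ be its arc at infinity. The geodesics $\ell_{k-1}$ and $\ell_k$ cross, while $\ell_{k-1}$ and $\ell_{k+1}$ have disjoint closures by Lemma~\ref{l:triangle}. The circle is therefore divided into the eight nonempty arcs
\[\mathscr O_k=[P_k,Q_{k-1}),\qquad B_k=[Q_{k-1},P_{k+1}),\]
and $H_k=\mathscr O_k\sqcup B_k\sqcup\mathscr O_{k+1}$; see Figure~\ref{f:arcs}. The $\mathscr O_k$ are the \emph{overlap intervals}. Put $B=\bigcup_kB_k$. The Bowen-Series function is
\[f(x)=T_kx\quad\text{for }x\in[P_k,P_{k+1})=\mathscr O_k\cup B_k .\]
In \cite{sy}, the points $P_k$ and $Q_{k-1}$ are called $a_k^{n_k}$ and $a_k^{n_k+1}$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\fill[gray!20] (1.195,0)--(0,1.195)--(-1.195,0)--(0,-1.195)--cycle;
\draw (0,0) circle (2);
\node at (0,0) {$\mathscr F$};
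\foreach \idx/\ang in {1/0,2/90,3/180,4/270}{
 \draw ({\ang-20}:2)--({\ang+110}:2);
 \draw[ultra thick] ({\ang+20}:2) arc ({\ang+20}:{\ang+70}:2);
 \node at ({\ang-20}:2.3) {$P_{\idx}$};
 \node at ({\ang+110}:2.3) {$Q_{\idx}$};
 \node at (\ang:2.3) {$\mathscr O_{\idx}$};
 \node at ({\ang+45}:2.3) {$B_{\idx}$};
 \node at (\ang:0.82) {$v_{\idx}$};
 \node at ({\ang+45}:1.1) {$\ell_{\idx}$};
}
\end{tikzpicture}
\caption{The eight arcs, with geodesics drawn straight. The strip between $\ell_{k-1}$ and $\ell_{k+1}$ runs from $B_{k+2}$ to $B_k$, and $\mathscr F$ blocks it.}
\label{f:arcs}
\end{figure}

The vertices $v_{k-1}$ and $v_{k+2}$ lie outside $D_k$. A wall through one of them with an endpoint in $\overline{H_k}$ must therefore meet the closure of $\ell_k$. By Lemma~\ref{l:triangle},
\begin{equation}\label{e:walls}
\text{such a wall is $\ell_{k-1}$ in the case of $v_{k-1}$, and $\ell_{k+1}$ in the case of $v_{k+2}$.}
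\end{equation}

\begin{Lem}\label{l:arcs}
We have $T_kH_k=B_{-k}\sqcup\mathscr O_{1-k}\sqcup B_{1-k}\sqcup\mathscr O_{2-k}\sqcup B_{2-k}$. Moreover:
\begin{itemize}
\item[(a)] $T_k\mathscr O_k$ equals $B_{-k}\cup\mathscr O_{1-k}$ if $n_k=2$, and lies in $B_{-k}$ if $n_k>2$;
\item[(b)] $T_k\mathscr O_{k+1}$ equals $\mathscr O_{2-k}\cup B_{2-k}$ if $n_{k+1}=2$, and lies in $B_{2-k}$ if $n_{k+1}>2$.
\end{itemize}
In particular, $T_kB_k\supseteq B_{1-k}$.
\end{Lem}
\begin{proof}
Since $T_kP_k=\iota P_k=Q_{-k-1}$ and $T_kQ_k=P_{-k-1}$, the arc $T_kH_k$ is the complement of $H_{-k-1}$. This is the first assertion.

The arc $\mathscr O_k$ subtends the angle $\pi/n_k$ at $v_k$. Hence $T_k\mathscr O_k=[Q_{-k-1},c)$ subtends this angle at $v_{-k}$, and $c$ is an endpoint of a wall through $v_{-k}$. The arc $B_{-k}\cup\mathscr O_{1-k}=[Q_{-k-1},Q_{-k})$ subtends $\pi-\pi/n_k$ there. If $n_k=2$, the two arcs agree. If $n_k>2$, then $c$ is interior to the second arc, so its wall is not $\ell_{-k}$. By \eqref{e:walls}, $c\notin\overline{H_{1-k}}$, and so $c\in B_{-k}$. This proves (a). The same argument at $v_{k+1}$, with orientation reversed, proves (b).
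\end{proof}

\section{The extension property; proof of Theorem~\ref{t:ext}}\label{s:ext}
\begin{proof}[Proof of Theorem~\ref{t:ext}]
Lemma~\ref{l:ext} gives the positive statement. For the other, let $\mathcal F$ be a convex fundamental domain with the extension property for a triangle group $\Gamma$.

The boundary of $\mathcal F$ projects to a finite graph on the sphere $\Gamma\backslash\mathbb D$. The complement of this graph is the image of the interior of $\mathcal F$, so it is connected. By the Jordan curve theorem the graph has no cycle. It therefore has at least two leaves.

Let $v\in\mathbb D$ lie over a leaf, and let $m\ge1$ be the order of its stabilizer. Near $v$ the net consists of exactly $m$ rays, the lifts of the one edge at the leaf. By the extension property, the opposite of each of these rays is also in the net. Thus $m$ is even. So the two leaves are distinct cone points of even order, and at most one $m_i$ is odd.
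\end{proof}

\section{Deformations of the Bowen-Series map}\label{s:def}
\subsection{The functions and their partitions}
Choose $\alpha_k\in\mathscr O_k$ for each $k$, and define
\[g(x)=T_kx\quad\text{for }x\in I_k=[\alpha_k,\alpha_{k+1}).\]
Throughout, $g$ denotes any such map. Observe that $B_k\subset I_k$ and $\overline{I_k}\subset H_k$. For $\alpha\in\mathscr O_i$, the map $f_\alpha$ is the case in which $\alpha_i=\alpha$ and $\alpha_k=P_k$ for $k\ne i$.

Let $W$ be the finite set of endpoints of the walls through the vertices of $\mathscr F$. The partition $\mathcal P_\alpha$ consists of the left-closed, right-open arcs cut out by
\[W_\alpha=W\cup\{f_\alpha^n(\alpha)\}_{n\ge0}\cup\{f_\alpha^n(T_{i-1}\alpha)\}_{n\ge0}.\]

\subsection{Expansion}
Given $x\in\mathbb S^1$, let $\gamma_0$ be the identity, and let $\gamma_{n+1}=T_k\gamma_n$ when $g^n(x)\in I_k$. Thus $g^n(x)=\gamma_nx$.

\begin{Lem}\label{l:expand}
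There is $\lambda>1$ such that $|\gamma_2'(x)|\ge\lambda$ for all $x$. Furthermore, $\gamma_n^{-1}(0)\to x$ as $n\to\infty$.
\end{Lem}
\begin{proof}
By \eqref{e:T}, $T_k$ is the inversion in $\ell_k$ followed by a Euclidean isometry. So $|T_k'|>1$ on $H_k$, except for the value $1$ at $P_k$. The point $T_kP_k=Q_{-k-1}$ is none of the $P_j$. Hence $|(T_jT_k)'|>1$ on the compact set $\overline{I_k}\cap T_k^{-1}\overline{I_j}$ for all $j,k$, which gives $\lambda$. It follows that $|\gamma_n'(x)|\to\infty$. Finally, $|\gamma_n'(x)|=(1-|p|^2)/|x-p|^2$ with $p=\gamma_n^{-1}(0)$.
\end{proof}

\section{Aperiodicity; proofs of Theorems~\ref{t:aper} and \ref{t:onto}}
\subsection{Surjectivity}
By Lemma~\ref{l:arcs}, $g(B_k)\supseteq B_{1-k}$, and hence
\begin{equation}\label{e:B}
g(B)\supseteq B,\qquad g^2(B_k)\supseteq B_k .
\end{equation}
The same lemma shows that $\mathscr O_{1-i}$ meets $T_kH_k$ only for $k=i$ and $k=i+1$, and that
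\begin{equation}\label{e:pre}
T_i^{-1}\mathscr O_{1-i}\subset\begin{cases}B_i&\text{if }n_i>2,\\ \mathscr O_i&\text{if }n_i=2,\end{cases}
\qquad
T_{i+1}^{-1}\mathscr O_{1-i}\subset\begin{cases}B_{i+1}&\text{if }n_{i+2}>2,\\ \mathscr O_{i+2}&\text{if }n_{i+2}=2.\end{cases}
\end{equation}

\begin{Lem}\label{l:range}
We have $g^2(B)=g(\mathbb S^1)$.
\end{Lem}
\begin{proof}
Let $y=g(x)$. If $y\in g(B)$, then $y\in g^2(B)$ by \eqref{e:B}. Otherwise, \eqref{e:B} and \eqref{e:pre} show that $y\in\mathscr O_{1-i}$ for some $i$ with $n_i=n_{i+2}=2$, and that $x\in\mathscr O_i\cup\mathscr O_{i+2}$. So $x\in\mathscr O_{1-j}$ for some $j$ of parity opposite to $i$. As the $n_k$ are not all $2$, one of $n_j,n_{j+2}$ exceeds $2$. Then \eqref{e:pre} gives $x\in g(B)$.
\end{proof}

\begin{proof}[Proof of the surjectivity criterion in Theorem~\ref{t:aper}]
The range of $f_\alpha$ contains $B$. For $k\ne i$ it contains $\mathscr O_{1-k}$, by \eqref{e:pre} and the inclusion $\mathscr O_k\cup B_k\subset I_k$. Only $\mathscr O_{1-i}$ is in question, and \eqref{e:pre} shows that it is covered when (i) or (ii) holds.

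Suppose then that $n_i=n_{i+2}=2$. Since $I_{i+1}$ misses $\mathscr O_{i+2}$, \eqref{e:pre} shows that $f_\alpha$ is surjective exactly when $T_i^{-1}\mathscr O_{1-i}\subset I_i$. By Lemma~\ref{l:arcs}(a), $\mathscr O_i$ consists of $T_i^{-1}B_{-i}$ followed by $T_i^{-1}\mathscr O_{1-i}$. So the condition is that $\alpha$ lie in the closure of $T_i^{-1}B_{-i}$.

It remains to see that $M=T_i^{-1}B_{-i}$. Let $x\in\mathscr O_i$ and $y=f(x)=T_ix$. By Lemma~\ref{l:arcs}(b), $f$ acts on $T_{i-1}x$ by $T_{-i-1}$. The reflections $R_{i-1},R_i$ commute because $n_i=2$, so \eqref{e:T} gives
\[f(T_{i-1}x)=R_iR_{i-1}x=R_{i-1}R_ix=T_{-i}\,y .\]
Thus $x\in M$ exactly when $f(y)=T_{-i}\,y$. This is true if $y\in B_{-i}$. It is false if $y\in\mathscr O_{1-i}$: there $f=T_{1-i}$, and the rotation $T_{1-i}^{-1}T_{-i}=R_{1-i}R_{-i}$ fixes no point of $\mathbb S^1$.
\end{proof}

\subsection{From surjectivity to aperiodicity}
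We use the following classical fact \cite[Theorem~5.3.8]{beardon}: given two disjoint open sets meeting the limit set of a non-elementary Fuchsian group, some hyperbolic element has a fixed point in each. The limit set of $\Gamma$ is all of $\mathbb S^1$.

Let $d(F,F')$ be the number of walls separating the tiles $F$ and $F'$. This is $\Gamma$-invariant, and $d(F,F'')\equiv d(F,F')+d(F',F'')\pmod 2$. The \emph{shadow} of a half-plane is its left-closed, right-open arc at infinity; for instance, $H_k$ is the shadow of $D_k$. The group $\Gamma$ respects shadows, and the two half-planes bounded by a wall have complementary shadows.

\begin{Prop}\label{p:strip}
For each nonempty open arc $J$ and each $k$, there is an even $n$ such that $g^n(J)\supseteq B_k$.
\end{Prop}
\begin{proof}
Choose a hyperbolic $\eta\in\Gamma$ with repelling fixed point in $J$ and attracting fixed point in the interior of $B_{k+2}$. Let $\gamma=\eta^{2s}$, with $s$ so large that
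\[\gamma^{-1}B_k\subset J\qquad\text{and}\qquad\gamma\mathscr F\subset D_{k+2}\setminus(D_{k-1}\cup D_{k+1}).\]
The number $n=d(\mathscr F,\gamma\mathscr F)$ is even, being congruent to $2\,d(\mathscr F,\eta^s\mathscr F)$. Fix $y\in B_k$ and put $x=\gamma^{-1}y\in J$. We show that $g^n(x)=y$.

With the $\gamma_j$ attached to $x$, consider the path of tiles $F_j=\gamma\gamma_j^{-1}\mathscr F$, which starts at $\gamma\mathscr F$. It obeys the following rule.
\begin{quote}
\emph{Each step crosses one side of a tile, into the half-plane whose shadow contains $y$.}
\end{quote}
Indeed, if $g^j(x)\in I_h$, then $\gamma_j\gamma^{-1}$ carries $F_j$ to $\mathscr F$, carries $F_{j+1}$ to $R_h\mathscr F\subset D_h$, and carries $y$ to $g^j(x)\in H_h$.

Since $y\notin H_{k-1}\cup H_{k+1}$, the rule keeps the path in the strip between $\ell_{k-1}$ and $\ell_{k+1}$. By Lemma~\ref{l:expand}, the points $\gamma\gamma_j^{-1}(0)\in F_j$ tend to $y\notin\overline{H_{k+2}}$, so the path must leave $D_{k+2}$. The only part of $\ell_{k+2}$ in the strip is the side $r_{k+2}$. Hence the path enters $\mathscr F$: for some $j$ we have $F_j=\mathscr F$, that is, $\gamma_j=\gamma$.

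The rule also forbids crossing any wall twice. So these $j$ steps cross precisely the walls separating $\gamma\mathscr F$ from $\mathscr F$, once each. Therefore $j=n$, and $g^n(x)=\gamma x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:onto}]
By Proposition~\ref{p:strip} and \eqref{e:B}, $g^n(J)$ contains each $B_k$ for all large even $n$. By \eqref{e:B} again, it contains $B$ for all large $n$. Lemma~\ref{l:range} then gives $g^{n+2}(J)\supseteq g(\mathbb S^1)$. The reverse inclusion is trivial.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:aper}]
An aperiodic map is surjective. Conversely, if $f_\alpha$ is surjective and $\mathcal P_\alpha$ is finite, apply Theorem~\ref{t:onto} to the interior of each of the finitely many elements of $\mathcal P_\alpha$.
\end{proof}

\section{Markov values; proof of Theorem~\ref{t:markov}}
\subsection{Finite orbits}
\begin{Prop}\label{p:lagrange}
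A point $x\in\mathbb S^1$ has finite $g$-orbit if and only if it is fixed by a hyperbolic element of $\Gamma$.
\end{Prop}
\begin{proof}
It suffices to consider the $g^2$-orbit. Put $U_n=\gamma_{2n}$. Then $U_{n+1}=V_nU_n$, where $V_n$ is one of the sixteen products $T_jT_k$, and $|V_n'(U_nx)|\ge\lambda$ by Lemma~\ref{l:expand}. If $U_mx=U_nx$ with $m<n$, then $U_m^{-1}U_n$ fixes $x$ with derivative at least $\lambda$, and so is hyperbolic.

Conversely, let $\eta\in\Gamma$ be hyperbolic, with axis $A$ and fixed points $x,y$. Put $d_n=|U_nx-U_ny|$. As for any M\"obius transformation,
\[d_{n+1}^2=|V_n'(U_nx)|\,|V_n'(U_ny)|\,d_n^2 .\]
The sixteen derivatives are uniformly continuous and bounded away from zero on $\mathbb S^1$. So there are $\delta,c>0$ such that $d_{n+1}\ge d_n$ when $d_n<\delta$, and $d_{n+1}\ge c\,d_n$ always. By induction, $d_n\ge\min(d_0,c\delta)$ for all $n$. The geodesics $U_nA$ therefore all meet one compact set $K\subset\mathbb D$.

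Let $S$ be a compact segment whose translates under the powers of $\eta$ cover $A$. For each $n$, some element $U_n\eta^{e_n}$ moves $S$ so as to meet $K$. As $\Gamma$ is discrete, only finitely many of its elements do this. Hence $U_nx=U_n\eta^{e_n}x$ takes finitely many values.
\end{proof}

\subsection{The Markov property}
\begin{proof}[Proof of Theorem~\ref{t:markov}]
If $f_\alpha$ is Markov with respect to $\mathcal P_\alpha$, then $W_\alpha$ is finite, and $\alpha$ is a hyperbolic fixed point by Proposition~\ref{p:lagrange}.

Conversely, if $\alpha$ is a hyperbolic fixed point, then so is $T_{i-1}\alpha$, and the proposition shows that $W_\alpha$ is finite. Each element of $\mathcal P_\alpha$ lies in some $I_k$. It thus suffices to check that $T_kw\in W_\alpha$ for every $w\in W_\alpha\cap\overline{I_k}$.

Suppose that $w\in W$. By \eqref{e:walls}, $w$ is an endpoint of a wall through $v_k$ or $v_{k+1}$. Since $T_k$ takes these vertices to vertices, $T_kw\in W$. Suppose instead that $w\notin W$. Then either $w\in I_k$ and $T_kw=f_\alpha(w)$, or else $w=\alpha$ and $k=i-1$. In both cases $T_kw\in W_\alpha$ by the definition of this set.
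\end{proof}

\end{document}
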